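# The Cubic Nonlinear Schrödinger Equation on the Half Line with Rough Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet problem for the cubic nonlinear Schrödinger (NLS) equation on the half line is shown to be globally well posed for initial data in $L^2$ and boundary data in $H^{1/4}$. The data may be large, and the equation may be focusing or defocusing. The same holds in $H^s$ for $0\le s\le2$, $s\ne1/2$, with boundary data in the space $H^{(2s+1)/4}$ of the linear theory. Global a priori bounds are obtained for every $-1/2<s\le0$. The proofs use a nonlinear version of the global relation of Fokas's Unified Transform Method to eliminate, and then estimate, the unknown Neumann value.

## 1. Introduction

A dispersive equation driven from a boundary loses its conservation laws, and their fluxes contain boundary values that are not prescribed. A basic example is
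$$
iq_t+q_{xx}=2\nu|q|^2q\quad(x>0,\ 0<t<T),\qquad q(x,0)=q_0(x),\qquad q(0,t)=h(t),\tag{1}
$$
with $\nu=\pm1$. On the whole line, conservation of mass makes $L^2$ solutions global [15]. For (1) the mass is not conserved.

Carroll and Bu [3] constructed global smooth solutions of (1). Local well-posedness for $q_0\in H^s$ and $h\in H^{(2s+1)/4}$ is known down to $s=0$, by work of Holmer [10] and of Bona, Sun and Zhang [2]; see also [5, 7]. The global results of [2, 5] require $s\ge1$ and at least one derivative of $h$ in $L^2$. They leave open the range $0\le s<1$, and even the case $s=1$ with $h\in H^{3/4}$. Fan, Li and Liu [6] recently studied local and global well-posedness on the half space through the unified transform and Strichartz estimates. We know of no result that closes these gaps for the cubic equation.

They are closed in Proposition 5. Its main ingredient is Proposition 4, an a priori bound valid at all nonpositive regularities above the scaling exponent $s=-1/2$. For $s<0$ we prove bounds only, and do not claim well-posedness.

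Our use of a global relation is suggested by the treatment of the linear KdV equation with an interface by Deconinck, Sheils and Smith [4]. There, global relations are used in suitable sectors of the spectral plane, outside a large disc, and copies related by symmetry are combined to remove the unknown boundary values. We work with the nonlinear global relation for (1), which is due to Fokas, Its and Sung [8].

Three other ideas are borrowed. Recovering Sobolev norms by integrating in the spectral parameter is due to Koch and Tataru [12] and to Killip, Vişan and Zhang [11]. Harrop-Griffiths, Killip and Vişan [9] obtained local smoothing on the line from conservation laws that depend on this parameter. Controlling the Neumann value by the momentum goes back to [3].

## 2. Background

Let $v(t)=q_x(0,t)$. Smooth solutions satisfy
$$
\frac{d}{dt}\int_0^\infty|q|^2dx=2\operatorname{Im}(\bar hv),\qquad
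\frac{d}{dt}\operatorname{Im}\int_0^\infty\bar qq_x\,dx=|v|^2-\operatorname{Im}(\bar hh_t)-\nu|h|^4.\tag{2}
$$
The classical argument bounds $v$ by the momentum and the momentum by the energy. Neither quantity is defined for $L^2$ solutions.

One may instead subtract the linear solution $z$ with boundary value $h$. For the nonlinearity $|q|^pq$, the growth rate of $\|q-z\|_{L^2}^2$ is then bounded by a multiple of $\int|q|^{p+1}|z|\,dx$. This leads to a Gronwall inequality when $p\le1$, but not when $p=2$.

We replace (2) by a family of identities, one for each frequency scale. We also use the symmetry
$$
q_\lambda(x,t)=\lambda^{-1}q(x/\lambda,t/\lambda^2).\tag{3}
$$
For large $\lambda$ it makes $q_0$ small in $H^s$, $s>-1/2$, but it preserves $\|h\|_{L^2}$. That norm is small on short time intervals whose lengths do not depend on the solution. It therefore suffices to prove a small-data estimate that is uniform in time.

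## 3. Notation and Set-Up

Put $\sigma=(2s+1)/4$. Until Proposition 5 we assume $-1/2<s\le0$, so that $0<\sigma\le1/4$, and implicit constants depend only on $s$. We write $\hat g(\xi)=\int e^{-i\xi x}g\,dx$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

When $|b|<1/2$, the $H^b$ norm of a function on an interval means the $H^b(\mathbb R)$ norm of its extension by zero. Let $\|\phi\|_*=\|\phi\|_{L^\infty}+\|\phi\|_{\dot H^{1/2}}$. For $|b|<1/2$ we use the standard inequalities
$$
\|1_Jg\|_{H^b}\lesssim\|g\|_{H^b}\quad\text{uniformly over intervals }J,\tag{4}
$$
$$
\|\phi g\|_{H^b}\lesssim\|\phi\|_*\|g\|_{H^b},\qquad
\|\phi\psi\|_*\lesssim\|\phi\|_{L^\infty}\|\psi\|_*+\|\phi\|_*\|\psi\|_{L^\infty},\tag{5}
$$
$$
\int_1^\infty y^{2b}\Big(\int_{\mathbb R}\frac{|\hat g(\xi)|}{y+|\xi|}\,d\xi\Big)^2dy\lesssim\|g\|_{H^b}^2.\tag{6}
$$
For (4) see [14]. The inequalities (5) follow from the difference-quotient form of the norms. For the first, when $b>0$, use Hölder's inequality with $H^b\subset L^{2/(1-2b)}$ and $\dot H^{1/2}\subset\dot B^b_{1/b,2}$; when $b<0$, use duality. Inequality (6) is Hilbert's inequality with a power weight, in the variables $y$ and $1+|\xi|$.

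A solution of (1) is called *regular* if it belongs to $C([0,T];H^2(\mathbb R_+))\cap C^1([0,T];L^2(\mathbb R_+))$. In that case $h$ and $v$ are continuous.

The spectral parameter $k=k_R+ik_I$ lies on one of two rays:
$$
k=k_\pm=\kappa(\pm1+i),\qquad\kappa\ge1,\qquad 4ik_\pm^2=\mp8\kappa^2.
$$
We set
$$
\theta=\kappa^{-2\sigma},\qquad dm=\kappa^{4\sigma}d\kappa\quad\text{on }[1,\infty).
$$
Note that $\int\kappa^{-1}\theta^c\,dm<\infty$ whenever $c>2$.

Let $K$ and $R$ be the Fourier multipliers in $x$ and $t$ with symbols $1/(i(\xi+2k))$ and $1/(i(\tau+4k^2))$, respectively. Since $|\xi+2k|\asymp\kappa+|\xi|$ and $|\tau+4k^2|^2=\tau^2+64\kappa^4$, we have
$$
\|Kg\|_*+\kappa^{1/2}\|Kg\|_{L^2}\lesssim\theta\|g\|_{H^s},\tag{7}
$$
$$
\|Rg\|_{H^{b+c}}\lesssim\kappa^{2c-2}\|g\|_{H^b}\qquad(b\in\mathbb R,\ 0\le c\le1).\tag{8}
$$

## 4. Application of the Fokas Method

Let $q$ be a regular solution, extended by zero to $x<0$. Assume $\|q(t)\|_{H^s}\le\varepsilon_0$ on $[0,T]$, where $\varepsilon_0=\varepsilon_0(s)$ is small. In Riccati form, the Zakharov–Shabat pair [16] reads
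$$
f_x=q-2ikf-\nu\bar qf^2,\tag{9}
$$
$$
f_t=2kq+iq_x-(4ik^2+2i\nu|q|^2)f-\nu(2k\bar q-i\bar q_x)f^2.\tag{10}
$$

We solve (9) in the form $f=K(q-\nu\bar qf^2)$. By (5) and (7), the right side is a contraction on the ball $\|f\|_*\le C\varepsilon_0\theta$. With $a=\|q(t)\|_{H^s}$, its fixed point satisfies
$$
\|f\|_*+\kappa^{1/2}\|f\|_{L^2}\lesssim\theta a,\qquad
\|f-Kq\|_*+\kappa^{1/2}\|f-Kq\|_{L^2}\lesssim\theta^3a^3.\tag{11}
$$
In particular $|f|\le1/2$. The implicit function theorem and the fixed-point equation give $f\in C^1([0,T];H^1(\mathbb R))$.

This function also satisfies (10) for $x\ge0$. Indeed, let $w\in H^1(\mathbb R_+)$ be the difference of the two sides of (10). Equations (1) and (9) give $w_x=-(2ik+2\nu\bar qf)w$. Since $\bar qf\in L^1$, a nonzero $w$ would grow like $e^{2\kappa x}$. Hence $w=0$.

Our local relation is
$$
\rho_t=j_x,\qquad \rho=\frac{|f|^2}{1-\nu|f|^2},\qquad
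j=\frac{4k_R|f|^2+2\operatorname{Im}(\bar qf)}{1-\nu|f|^2}.\tag{12}
$$
It is a form of the classical conservation law for squared eigenfunctions. To verify it, put $\ell=-\nu\log(1-\nu|f|^2)$. From (1), (9) and (10),
$$
\ell_x=2\operatorname{Re}(\bar qf)+4k_I\rho,\qquad
\ell_t=2\operatorname{Re}\big((2k\bar q-i\bar q_x)f\big)+4k_Ij,
$$
$$
(\bar qf)_t=\big((2k\bar q-i\bar q_x)f+i|q|^2\big)_x.
$$
Equating $\ell_{xt}$ and $\ell_{tx}$ gives (12). By combining (10) with its conjugate we have obtained a flux that does not contain $q_x$.

From now on, $h$, $v$ and $\varphi(t)=f(0,t)$ are extended by zero outside $[0,T]$. Define $I_\pm(\kappa,t)=\int_0^\infty\rho\,dx$ for $k=k_\pm$. Integrating (12) over $(0,\infty)\times(0,T)$ yields
$$
I_\pm(\kappa,T)-I_\pm(\kappa,0)+\int_0^T\frac{4k_R|\varphi|^2+2\operatorname{Im}(\bar h\varphi)}{1-\nu|\varphi|^2}\,dt=0.\tag{13}
$$
The time transform of (10) at $x=0$ is the global relation
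$$
i(\tau+4k^2)\hat\varphi=2k\hat h+i\hat v+\hat N+\varphi(0)-e^{-i\tau T}\varphi(T),\tag{14}
$$
where
$$
N=N_1+N_2,\qquad N_1=-2i\nu|h|^2\varphi-2\nu k\bar h\varphi^2,\qquad N_2=i\nu\bar v\varphi^2.
$$
We write (14) as
$$
\varphi=F+g_\pm,\qquad F=R(2kh),\qquad g_\pm=R(iv)+RN+E,\tag{15}
$$
with $E=R(\varphi(0)\delta_0-\varphi(T)\delta_T)$.

The solution is measured by
$$
A=\sup_{t\le T}\|q(t)\|_{H^s},\qquad
V=\sup_{t\le T}\|1_{[0,t]}v\|_{H^{\sigma-1/2}},\qquad X=A+V+\eta.
$$
Here $\eta$ is any upper bound for $\sup_{t\le T}\|1_{[0,t]}h\|_{H^\sigma}$.

## 5. Results

We first identify what the quantities $I_\pm$ measure. For $s<0$ they recover the $H^s$ norm. For $s=0$ their difference behaves like the momentum at frequency $\kappa$, and it is summable over all scales.

**Proposition 1.** *Fix $t$, and let $a=\|q(t)\|_{H^s}\le\varepsilon_0$. Then:*

1. $\int\kappa^{-1}|f(0,t)|^2\,dm\lesssim a^2$.
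2. *If $s<0$, then* $\int I_+\,dm\asymp a^2$.
3. *If $s=0$, then* $\int|I_+-I_-|\,dm\lesssim a^2$.

*Proof of Proposition 1.* We have $\kappa^{-1}dm=\kappa^{2s}d\kappa$ and $|Kq(0)|\lesssim\int|\hat q(\xi)|(\kappa+|\xi|)^{-1}d\xi$. So (6) proves the first claim for $Kq$, and (11) transfers it to $f$.

By (11),
$$
I_\pm=\|Kq\|_{L^2(\mathbb R_+)}^2+O(\kappa^{-1}\theta^4a^4),
$$
and the error has integral $O(a^4)$ against $dm$.

Let $s<0$. Then $\int(\kappa+|\xi|)^{-2}dm\asymp\langle\xi\rangle^{2s}$, which gives the upper bound in the second claim. For the lower bound, let $\phi=Kq|_{\mathbb R_+}$. The even and odd extensions satisfy $q_{\rm odd}=\phi_{\rm even}'+2ik\phi_{\rm odd}$. Hence
$$
\int\frac{|\hat q_{\rm odd}|^2}{(\kappa+|\xi|)^2}\,d\xi\lesssim\|\phi\|^2_{L^2(\mathbb R_+)}.
$$
Integrate against $dm$, use (4), and absorb the $O(a^4)$ term.

Let $s=0$. For $x<0$ we have $Kq(x)=Kq(0)e^{-2ikx}$, so
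$$
\|Kq\|_{L^2(\mathbb R_+)}^2=\frac1{2\pi}\int\frac{|\hat q|^2}{|\xi+2k|^2}\,d\xi-\frac{|Kq(0)|^2}{4\kappa}.
$$
The last term has already been estimated. For the other,
$$
\int\Big|\frac1{|\xi+2k_+|^2}-\frac1{|\xi+2k_-|^2}\Big|\,dm
\lesssim\int_0^\infty\frac{\kappa^2|\xi|}{(\kappa+|\xi|)^4}\,d\kappa\lesssim1.\qquad\square
$$

Next we evaluate the flux in (13). Its nonlinear terms involve boundary values only, which is why their estimates are independent of $T$.

**Proposition 2.** *If $X\le\varepsilon_0$, then*
$$
I_\pm(\kappa,T)-I_\pm(\kappa,0)\pm4\kappa\|g_\pm\|_{L^2}^2+B(\kappa)=e_\pm(\kappa),\tag{16}
$$
*where $\int|e_\pm|\,dm\lesssim\eta X+X^4$, and*
$$
B(\kappa)=\frac1{2\pi}\int\frac{16\kappa^2-2\tau}{\tau^2+64\kappa^4}\operatorname{Re}\big(i\,\overline{\hat h}\,\hat v\big)\,d\tau
$$
*is the same for both signs. Moreover,*
$$
\|v\|^2_{H^{\sigma-1/2}}\lesssim\int\kappa\|g_+\|_{L^2}^2\,dm+\|q_0\|_{H^s}^2+\|q(T)\|_{H^s}^2+X^6.\tag{17}
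$$

*Proof of Proposition 2.*

**Step 1. The nonlinear term of the global relation.** Put $t_0=T$ for $k_+$ and $t_0=0$ for $k_-$. On $(0,T)$ we have $E=\varphi(t_0)e^{-8\kappa^2|t-t_0|}$. Thus
$$
\tilde\varphi=R(2kh+iv+N)+\varphi(t_0)e^{-8\kappa^2|t-t_0|}\in H^1(\mathbb R)
$$
agrees with $\varphi$ on $[0,T]$. The first summand vanishes on one side of $[0,T]$, and on the other side it decays exponentially from its endpoint value. By (11),
$$
\|\tilde\varphi\|_{L^\infty}\le3\|\varphi\|_{L^\infty}\lesssim\theta X.
$$

Let $Y=\kappa\|\tilde\varphi\|_{H^\sigma}+\theta^{-1}\|\tilde\varphi\|_{H^{1/2}}$, which is finite. We have $\|e^{-8\kappa^2|t|}\|_{H^b}\lesssim\kappa^{2b-1}$ for $0\le b\le1/2$. Together with (8), this gives
$$
Y\lesssim X+\|N\|_{H^{\sigma-1/2}}.
$$
Define $r\in(1,2]$ by $1/r=1-2\sigma$. Then $H^\sigma\subset L^{2r}$ and $L^r\subset H^{2\sigma-1/2}$. By Hölder's inequality,
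$$
\|N_1\|_{H^{2\sigma-1/2}}\lesssim\|\varphi\|_{L^\infty}\|h\|_{L^{2r}}\big(\|h\|_{L^{2r}}+\kappa\|\tilde\varphi\|_{L^{2r}}\big)\lesssim\theta X^2(X+Y).
$$
Since $N_2=i\nu\bar v\tilde\varphi^2$, the inequalities (5) give
$$
\|N_2\|_{H^{\sigma-1/2}}\lesssim V\|\tilde\varphi\|_{L^\infty}\|\tilde\varphi\|_*\lesssim\theta^2X^2(X+Y).
$$
For small $\varepsilon_0$ it follows that $Y\lesssim X$. Using (8) once more,
$$
\|\varphi\|_{L^{2r}}\lesssim\kappa^{-1}X,\qquad\|RN\|_{L^2}\lesssim\kappa^{-1}\theta^3X^3.\tag{18}
$$

**Step 2. The denominator.** Replacing the denominator in (13) by $1$ changes the integral by at most a constant times
$$
\int\big(\kappa|\varphi|^4+|h||\varphi|^3\big)dt
\le\|\varphi\|_{L^\infty}^{4-2r}\|\varphi\|_{L^{2r}}^{2r-1}\big(\kappa\|\varphi\|_{L^{2r}}+\|h\|_{L^{2r}}\big)
\lesssim\kappa^{-1}\theta^4X^4.
$$
Here we used $(\kappa\theta)^{2r}=\kappa^2$. The integral of this error against $dm$ is $O(X^4)$.

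**Step 3. The quadratic flux.** Let $Q(\phi)=\int_{\mathbb R}\big(4k_R|\phi|^2+2\operatorname{Im}(\bar h\phi)\big)dt$. By (15),
$$
Q(\varphi)=Q(F)\pm4\kappa\|g_\pm\|_{L^2}^2+\operatorname{Re}\int\bar Zg_\pm\,dt,\qquad Z=8k_RF+2ih.
$$
A calculation with the Fourier transforms gives
$$
Q(F)=-\frac1{2\pi}\int\frac{4k_R\tau|\hat h|^2}{\tau^2+64\kappa^4}\,d\tau,\qquad
\hat Z=\frac{16\kappa^2-2\tau}{i(\tau+4k^2)}\,\hat h.
$$
In particular, $|\hat Z|\lesssim|\hat h|$ and $\operatorname{Re}\int\bar Z\,R(iv)\,dt=B(\kappa)$. Three terms remain to be estimated.

First, we have
$$
\int\frac{\kappa\,dm}{\tau^2+64\kappa^4}\asymp\langle\tau\rangle^{2\sigma-1},\tag{19}
$$
so $\int|Q(F)|\,dm\lesssim\eta^2$.

Second, (18) gives $\int\|Z\|_{L^2}\|RN\|_{L^2}\,dm\lesssim\eta X^3$.

Third, let $\beta=|\varphi(0)|+|\varphi(T)|$, so that $|\hat E|\lesssim\beta/(\kappa^2+|\tau|)$. By the Cauchy–Schwarz inequality and the substitution $y=\kappa^2$,
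$$
\int\Big|\int\bar ZE\,dt\Big|\,dm\lesssim
\Big(\int\frac{\beta^2}{\kappa}\,dm\Big)^{1/2}
\Big(\int_1^\infty y^{2\sigma}\Big(\int\frac{|\hat h|\,d\tau}{y+|\tau|}\Big)^2dy\Big)^{1/2}\lesssim A\eta.
$$
The last step uses Proposition 1 and (6). This proves (16).

**Step 4. The Neumann value.** By (19), $\|v\|^2_{H^{\sigma-1/2}}\asymp\int\kappa\|Rv\|_{L^2}^2\,dm$. Now $R(iv)=g_+-RN-E$ and $\|E\|_{L^2}\lesssim\beta/\kappa$. Hence (18) and Proposition 1 give (17). $\square$

The term $B$ corresponds to the flux of mass. When $s<0$ it can be estimated directly. When $s=0$ it must be cancelled by subtracting the relations on the two rays.

**Proposition 3.** *There exist $\varepsilon_1>0$ and $C_1\ge1$, depending only on $s$, such that every regular solution with $\|q_0\|_{H^s}+\eta\le\varepsilon_1$ satisfies*
$$
A+V\le C_1(\|q_0\|_{H^s}+\eta).
$$

*Proof of Proposition 3.* We first show that $X\le\varepsilon_0$ implies
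$$
\|q(T)\|^2_{H^s}+\|v\|^2_{H^{\sigma-1/2}}\lesssim\|q_0\|_{H^s}^2+\eta X+X^4.\tag{20}
$$

**Case 1. $s<0$.** Here $4\sigma<1$, so $\int(\kappa^2+|\tau|)^{-1}dm\lesssim\langle\tau\rangle^{2\sigma-1/2}$. Consequently $\int|B|\,dm\lesssim\eta V$. Integrate (16), with the upper sign, against $dm$. By Proposition 1,
$$
\|q(T)\|_{H^s}^2+\int\kappa\|g_+\|_{L^2}^2\,dm\lesssim\|q_0\|_{H^s}^2+\eta X+X^4.
$$
With (17), this is (20).

**Case 2. $s=0$.** Subtracting the two relations (16) removes $B$. By Proposition 1,
$$
\int\kappa\big(\|g_+\|_{L^2}^2+\|g_-\|_{L^2}^2\big)dm\lesssim\|q_0\|_{L^2}^2+\|q(T)\|_{L^2}^2+\eta X+X^4.
$$
The first identity in (2) gives $\|q(T)\|_{L^2}^2\le\|q_0\|_{L^2}^2+C\eta V$. Again (17) yields (20).

Now keep $\eta$ fixed, and let $X(t)$ denote $X$ for the interval $[0,t]$. This function is continuous and nondecreasing, and $X(0)=\|q_0\|_{H^s}+\eta$. Applying (20) on every interval $[0,t']$ with $t'\le t$ shows that
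$$
X(t)^2\lesssim X(0)^2+X(t)^4\qquad\text{as long as }X(t)\le\varepsilon_0.
$$
A continuity argument completes the proof. $\square$

Because Proposition 3 is uniform in time, the scaling (3) removes its smallness hypothesis.

**Proposition 4.** *Let $-1/2<s\le0$ and $\nu=\pm1$. There is a constant $C=C(s)$ such that, for every $T>0$, every regular solution of (1) satisfies*
$$
\sup_{t\le T}\|q(t)\|_{H^s}^2+\|v\|_{H^{\sigma-1/2}(0,T)}
\le Ce^{C\|h\|^2_{L^2(0,T)}}\big(1+\|q_0\|_{H^s}+\|h\|_{H^\sigma(0,T)}\big)^{2/(2s+1)}.\tag{21}
$$

*Proof of Proposition 4.* Let $h_\lambda$ and $v_\lambda$ be the boundary values of $q_\lambda$. Put $M_\lambda(t)=\|q_\lambda(\cdot,\lambda^2t)\|_{H^s}$, so that
$$
M_\lambda(t)^2=\frac{\lambda^{-4\sigma}}{2\pi}\int(\lambda^2+\xi^2)^s|\hat q(\xi,t)|^2\,d\xi.
$$
For $1\le\lambda\le\lambda'$ it follows that
$$
M_{\lambda'}\le(\lambda/\lambda')^{2\sigma}M_\lambda,\qquad\|q(t)\|_{H^s}^2\le\lambda M_\lambda(t)^2.
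$$
Similarly, by (4), for every interval $J\subset[0,T]$,
$$
\|h_\lambda\|_{H^\sigma(\lambda^2J)}\le\|h\|_{L^2(J)}+C\lambda^{-2\sigma}\|h\|_{H^\sigma(0,T)},\qquad
\|v\|_{H^{\sigma-1/2}(J)}\le\lambda\|v_\lambda\|_{H^{\sigma-1/2}(\lambda^2J)}.
$$

Let $\varepsilon=\varepsilon_1/3$. Divide $[0,T]$ into consecutive intervals $J_1,\dots,J_n$ with $\|h\|_{L^2(J_l)}\le\varepsilon$ and $n\le1+\varepsilon^{-2}\|h\|^2_{L^2}$. With $C_2=C_2(s)$ large, define
$$
\lambda_l^{2\sigma}=C_2(3C_1)^{l-1}\big(1+\|q_0\|_{H^s}+\|h\|_{H^\sigma}\big).
$$
On each $J_l$, rescaled by $\lambda_l$, we may take $\eta=2\varepsilon$. Also $M_{\lambda_1}(0)\le\varepsilon$.

Suppose that $M_{\lambda_l}\le\varepsilon$ at the left end of $J_l$. Proposition 3 gives $M_{\lambda_l}\le3C_1\varepsilon$ throughout $J_l$, and therefore $M_{\lambda_{l+1}}\le\varepsilon$ at its right end. By induction, Proposition 3 applies on every $J_l$, and
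$$
\sup_{t\in J_l}\|q(t)\|^2_{H^s}+\|v\|_{H^{\sigma-1/2}(J_l)}\lesssim\lambda_l.
$$
Summing the geometric series gives (21). $\square$

It remains to pass from bounds to solutions. We say that $q\in C([0,T];L^2(\mathbb R_+))$ solves $iq_t+q_{xx}=G$ with boundary value $h$ if its odd extension satisfies
$$
(i\partial_t+\partial_x^2)q_{\rm odd}=G_{\rm odd}+2h(t)\delta'(x)\tag{22}
$$
in distributions. For regular solutions this is the usual notion. Let
$$
\mathcal X_T=C([0,T];L^2(\mathbb R_+))\cap L^6(\mathbb R_+\times(0,T)).
$$
We quote the following linear estimate from [2, 10]. For $T\le1$, equation (22) with initial value $q_0$ has a solution $S(q_0,h,G)$ such that
$$
\|S(q_0,h,G)\|_{\mathcal X_T}\lesssim\|q_0\|_{L^2}+\|h\|_{H^{1/4}(0,T)}+\|G\|_{L^1(0,T;L^2)}.\tag{23}
$$
This solution is unique, as the Fourier transform in $x$ shows.

For $0\le s\le2$, $s\neq1/2$, let $\mathcal D^s$ be the space of pairs $(q_0,h)\in H^s(\mathbb R_+)\times H^{(2s+1)/4}(0,T)$, subject to $q_0(0)=h(0)$ if $s>1/2$.

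**Proposition 5.** *Let $\nu=\pm1$, $T>0$ and $0\le s\le2$, $s\ne1/2$. For every $(q_0,h)\in\mathcal D^s$, problem (1) has a unique solution in $\mathcal X_T$. It belongs to $C([0,T];H^s(\mathbb R_+))$ and depends continuously on the data in that space. The solution map $\mathcal D^0\to\mathcal X_T$ is Lipschitz on bounded sets.*

*Proof of Proposition 5.* Write $G(q)=2\nu|q|^2q$. On a time interval of length $d$,
$$
\|G(q)-G(\tilde q)\|_{L^1L^2}\lesssim d^{1/2}\big(\|q\|_{L^6}+\|\tilde q\|_{L^6}\big)^2\|q-\tilde q\|_{L^6}.
$$
With (23), this gives uniqueness. It also shows that the iterates $q^0=S(q_0,h,0)$, $q^{n+1}=S(q_0,h,G(q^n))$ converge geometrically in $\mathcal X_d$, where $d$ depends only on a bound for the data in $\mathcal D^0$. The limit is Lipschitz in the data.

**Case 1. $s=2$.** If $G\in W^{1,1}(0,d;L^2)$, then
$$
\partial_tS(q_0,h,G)=S(iq_0''-iG(0),h',G_t).
$$
To see this, integrate in time the equation (22) satisfied by the right side, and use $q_0(0)=h(0)$ and uniqueness.

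Put $p^n=\partial_tq^n$ and $p_0=iq_0''-iG(q_0)$. After reducing $d$ by a fixed factor, (23) gives, in the norm of $\mathcal X_d$,
$$
\|p^{n+1}\|\le C\big(\|p_0\|_{L^2}+\|h'\|_{H^{1/4}}\big)+\tfrac12\|p^n\|,
$$
$$
\|p^{n+1}-p^n\|\le\tfrac12\|p^n-p^{n-1}\|+C'\|q^n-q^{n-1}\|,
$$
with $C'$ independent of $n$. Hence $q_t\in\mathcal X_d$, and the equation shows that $q$ is regular. The Gagliardo–Nirenberg inequality gives $\|G(q)\|_{L^2}\lesssim\|q\|_{L^2}^{5/2}\|q\|_{H^2}^{1/2}$, and therefore
$$
\sup_t\|q(t)\|_{H^2}\le C\|(q_0,h)\|_{\mathcal D^2}.\tag{24}
$$
Here $C$ depends only on $T$ and a bound for the data in $\mathcal D^0$.

By Proposition 4 with $s=0$, the construction can be repeated with a fixed step until time $T$. The number of steps depends on the same two quantities. Thus (24) and the Lipschitz estimate in $\mathcal X_T$ hold on all of $[0,T]$.

**Case 2. $s=0$.** The space $\mathcal D^2$ is dense in $\mathcal D^0$. The Lipschitz estimate of Case 1 gives the result.

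**Case 3. $0<s<2$.** We use nonlinear interpolation in the manner of Bona and Scott [1]. Extend the data to $\mathbb R$ by bounded linear operators. Decompose $q_0$ into blocks of frequency $|\xi|\sim2^n$ and $h$ into blocks of frequency $|\tau|\sim4^n$, with the low frequencies placed in $n=0$. Let $b_n$ be the $H^s\times H^{(2s+1)/4}$ norm of the $n$th pair of blocks. Fix $0<\gamma<\min(s,2-s,|s-1/2|)$, and set $c_n=\sum_l2^{-\gamma|n-l|}b_l$. Then $(c_n)\in\ell^2$.

Let $\mu_n$ be the value at zero of the $n$th partial sum for $q_0$, minus that for $h$. Bernstein's inequality gives
$$
|\mu_n|\lesssim2^{n(1/2-s)}c_n.
$$
For $s<1/2$ this follows by summing over $l\le n$. For $s>1/2$ it follows from compatibility by summing over $l>n$.

Subtract $\mu_ne^{-2^nx}$ from the partial sum for $q_0$. The resulting data lie in $\mathcal D^2$, have norm $O(2^{n(2-s)}c_n)$ there, and are within $O(2^{-ns}c_n)$ of $(q_0,h)$ in $\mathcal D^0$. By Case 1, the corresponding solutions $u_n$ satisfy
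$$
\sup_t\big(\|u_{n+1}-u_n\|_{L^2}+4^{-n}\|u_{n+1}-u_n\|_{H^2}\big)\lesssim2^{-ns}c_n.
$$
Since $H^s=(L^2,H^2)_{s/2,2}$, we obtain
$$
\sup_t\|q-u_n\|_{H^s}^2\lesssim\sum_{l\ge n}c_l^2.
$$
Thus $q\in C([0,T];H^s)$. The convergence is uniform on compact subsets of $\mathcal D^s$. Each $u_n$ depends continuously on the data in $C([0,T];H^s)$, by interpolation between the Lipschitz estimate and (24). Hence so does $q$. $\square$

**Remark.** Every solution in Proposition 5 has a Neumann value $v\in H^{-1/4}(0,T)$. Indeed, for regular solutions,
$$
v=i\frac d{dt}\int_0^\infty e^{-x}q\,dx-h+\int_0^\infty e^{-x}\big(q-G(q)\big)dx.
$$
So the Neumann values of regular approximations converge in distributions, and by (21) they converge weakly in $H^{-1/4}$. Estimate (21) with $s=0$ passes to the limit, as does the integrated mass identity in (2).

**Remark.** The proof relies on integrability through (12). It does not treat other powers, and it does not treat a bounded interval, where waves return to the boundary.

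## 6. Examples

In each example the data may be of any size, and $\nu$ may have either sign.

**Example 1. A source that is switched on.** Take $q_0=0$ and $h(t)=\alpha e^{i\omega t}$ with $\alpha\neq0$ and $\omega\in\mathbb R$. These data are incompatible at the corner, so the $H^1$ theory does not apply. Proposition 5 gives a global solution, continuous in $H^s$ for every $0\le s<1/2$. By (21), its mass grows at most exponentially. Global existence also holds for every $h$ of locally bounded variation, such as a square wave.

**Example 2. A decaying source.** Let $q_0\in L^2(\mathbb R_+)$ and $h\in H^{1/4}(0,\infty)$. The constant in (21) is independent of $T$, so
$$
\sup_{t\ge0}\|q(t)\|_{L^2}<\infty,\qquad q_x(0,\cdot)\in H^{-1/4}(0,\infty).
$$
By (4) and density, $\|1_{[t,\infty)}h\|_{H^{1/4}}\to0$ as $t\to\infty$. The mass identity then shows that $\|q(t)\|_{L^2}$ has a finite limit.

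**Example 3. Finite energy.** Let $q_0\in H^1(\mathbb R_+)$ and $h\in H^{3/4}_{\rm loc}([0,\infty))$, with $h(0)=q_0(0)$. The classical estimate of the energy flux, a multiple of $\operatorname{Re}(\bar h_tv)$, requires $h_t\in L^2_{\rm loc}$ and is unavailable. By Proposition 5, the solution nevertheless stays in $H^1$ for all time.
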